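# The leading root of the partial theta function: Sokal's convexity conjectures, and positivity for a range of $q$-deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a tree formula for the leading root of an arbitrary series $\sum\alpha_nx^ny^{\binom n2}$, normalised by $\alpha_0=\alpha_1=\alpha_2=1$. We prove Sokal's conjecture that the leading root of the three-variable Rogers–Ramanujan function has positive coefficients, for $-1<q\le1/4$ and for $q\ge4$. For the partial theta function ($q=0$) we prove in full his conjecture on log-convexity and his two conjectures on Euler-product exponents.

## 1. Introduction

Write $F\succeq G$ if $F-G$ has nonnegative coefficients. For real numbers $\alpha_n$ with $\alpha_0=\alpha_1=\alpha_2=1$, put
$$f(x,z)=\sum_{n\ge0}\alpha_n(-x)^nz^{\binom n2}.$$
There is a unique $\xi\in\mathbb R[[z]]$ with $f(\xi,z)=0$, which we call the *leading root*. The main example is
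$$\alpha_n=\frac{(1+q)^{\binom n2}}{[1][2]\cdots[n]},\qquad [k]=1+q+\dots+q^{k-1},\qquad q>-1. \tag{1}$$
Here $f(x,z)=R(-x,(1+q)z,q)$, where
$$R(x,y,q)=\sum_{n\ge0}\frac{x^ny^{\binom n2}}{[1][2]\cdots[n]}$$
is the three-variable Rogers–Ramanujan function. Denote this leading root by $\xi_q$. Formula (1) is invariant under $q\mapsto1/q$, so $\xi_q=\xi_{1/q}$ for $q>0$.

The case $q=0$ is the partial theta function. For it we write
$$T=\xi_0=\sum a_nz^n=1+z+2z^2+4z^3+9z^4+21z^5+52z^6+133z^7+\cdots,$$
$$B=1-1/T=\sum b_nz^n=z+z^2+z^3+2z^4+4z^5+10z^6+25z^7+66z^8+178z^9+\cdots,$$
and define integers $c_m,c_m'$ by
$$T=\prod_{m\ge1}(1-z^m)^{-c_m},\qquad 2-1/T=\prod_{m\ge1}(1-z^m)^{-c'_m}.$$

### Previous results

Sokal [1] proved that $T$, $1-T^{-1}$ and $1-T^{-2}$ have nonnegative coefficients. He conjectured the following, where $\Delta$ is the forward difference.

* $\xi_q$ has strictly positive coefficients for every $q>-1$.
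* (Conjecture 1.4) $c>0$, $\Delta c\ge0$, $\Delta^2c>0$, $\Delta^3c\ge0$ and $\Delta^4c\ge0$.
* (Conjecture 1.5) $(c'_m)$ is nonnegative and convex.
* (Conjecture 1.6) $(a_n)$ is log-convex.

He checked the first statement through order 349 and the others through order 6999.

Prellberg [2] showed that $T$ counts trees enriched by polyominoes. In the 2026 version of [2] he also found the asymptotics of $a_n$ and proved $c>0$ and $\Delta c\ge0$, leaving the higher differences and log-convexity open. Flores and González-Meneses [3] interpreted $a_n$ in terms of positive braids. To my knowledge, positivity of $\xi_q$ was known only for $q=0$, and Conjectures 1.4–1.6 were open apart from Prellberg's two inequalities.

### New results

Put
$$A_k=\sum_{n=0}^k(-1)^n\alpha_n,\qquad m(j)=\max\{n:n(n-3)/2\le j\}\quad(j\ge0).$$
A *marked tree* is a rooted plane tree with an integer $j(v)\ge0$ at each vertex $v$. Its *size* is the number of edges plus $\sum_vj(v)$. Its *weight* is $\prod_vA_{\min(k(v),\,m(j(v)))}$, where $k(v)$ is the number of children of $v$.

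**Theorem 1.** For every sequence $(\alpha_n)$, the coefficient $[z^n]\xi$ is the total weight of the marked trees of size $n$. If all $A_k\ge0$, then $\xi$ and $1-\xi^{-1}$ have strictly positive coefficients in every positive degree, and $1-\xi^{-2}\succeq0$.

In particular, $a_n$ counts the marked trees of size $n$ in which every $\min(k(v),m(j(v)))$ is even.

**Theorem 2.** If $-1<q\le1/4$ or $q\ge4$, then $\xi_q$ and $1-\xi_q^{-1}$ have strictly positive coefficients in every positive degree. For $q>-1$, we have $1-\xi_q^{-2}\succeq0$ if and only if $q\le0$.

**Theorem 3.** Sokal's Conjectures 1.4, 1.5 and 1.6 are true. Moreover, $(b_n)_{n\ge1}$ is log-convex.

The range $1/4<q<4$, which contains the deformed exponential function, is not settled here. Nor is Sokal's further conjecture of coefficientwise positivity in $q$. The proofs use only the finite calculations displayed below.

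## 2. The tree formula

As in [1], we divide $f$ by a unit to obtain a fixed-point equation. Two linear factors suffice, so no $q$-series identity is needed.

**Proof of Theorem 1.** The coefficient of $x^k$ in $f/(1-zx)$ is
$$z^k\sum_{n\le k}(-1)^n\alpha_nz^{n(n-3)/2}.$$
For $k=1$ this equals $z-1$. For $k\ge2$ the terms $n=1,2$ cancel. Since $A_0=A_2=1$ and $A_1=0$, we obtain
$$\frac{f(x,z)}{(1-z)(1-zx)}=-x+\sum_{k\ge0}\Phi_kx^k,\qquad \Phi_k=\sum_{j\ge0}A_{\min(k,m(j))}z^{k+j}.$$
Thus $\xi$ is the unique solution of $\xi=\sum_k\Phi_k\xi^k$. Decomposition at the root shows that the generating function of marked trees satisfies the same equation.

We have $\Phi_0=1/(1-z)$, $\Phi_1=0$ and $\Phi_2=z^2/(1-z)$. Set
$$X=(1-z)\xi,\qquad E=X\sum_{k\ge3}\Phi_k\xi^{k-3}.$$
The equation for $\xi$ gives
$$X=\Bigl(1-\sum_{k\ge2}\Phi_k\xi^{k-1}\Bigr)^{-1},\qquad \xi^{-2}-(1-z)\xi^{-1}+z^2=-E. \tag{2}$$
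It follows that
$$1-\xi^{-1}=z+(z^2+E)\xi,\qquad 1-\xi^{-2}=2z+z^2X+(1+X)E. \tag{3}$$
If all $A_k\ge0$, then $\xi\succeq1/(1-z)$, $X\succeq1$ and $E\succeq0$. The remaining assertions follow from (3). ∎

**Proof of Theorem 2 for $q\le0$.** For $-1<q\le0$ and $n\ge1$ we have $[n+1]\ge1+q$. Hence
$$0<\alpha_{n+1}/\alpha_n=(1+q)^n/[n+1]\le1.$$
So all $A_k\ge0$, and Theorem 1 applies. For $q>0$, (3) gives $[z^3](1-\xi_q^{-2})=2(1-\alpha_3)=-2q/[3]<0$. ∎

## 3. Positive $q$

By symmetry it remains to treat $0<q\le1/4$. Now $A_3<0$, and we use a positive system in two unknowns.

Put $\varepsilon=q/[3]\in(0,4/21]$. Then
$$\alpha_3=1+\varepsilon,\qquad \alpha_4=\frac{(1+\varepsilon)^2}{1-\varepsilon},\qquad \alpha_5=\frac{(1+\varepsilon)^4}{(1-\varepsilon)(1-\varepsilon-\varepsilon^2)}.$$
Define
$$\gamma=0.89+2.8\varepsilon,\qquad \delta=0.6-\varepsilon,\qquad K=1.6z^2,$$
$$M=1-z-z^2-0.8z^3,\qquad N=M-K,\qquad L=2M-1+K=1-2z-0.4z^2-1.6z^3.$$
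The series $1/L$, $1/M$, $1/N$ are $\succeq1$.

Write $x=\xi_q$. Our unknowns are
$$H=M-1/x,\qquad J=H-\gamma z^4x,$$
both with constant term zero. We shall prove $H,J\succeq0$.

### The system

Divide $f(x,z)=0$ by $x^2(1-Kx)$ and put $Z=1/x+\gamma z^4x$. The result is
$$0=Z^2-(1-K)Z+z-K+K^2-2\gamma z^4+E_1x+\frac{E_2x^2+E_3x^3+\Sigma}{1-Kx},$$
where
$$\begin{aligned}
E_1&=z^3\bigl(\delta-(2.56-\gamma)z(1-K)\bigr),\\
E_2&=z^5\bigl(1.6\delta-(4.096-\alpha_4)z+(6.5536-\gamma^2)z^3\bigr),\\
E_3&=(1.6\gamma^2-\alpha_5)z^{10},\\
\Sigma&=\sum_{n\ge6}(-1)^n\alpha_nz^{\binom n2}x^{n-2}.
\end{aligned}$$
Substitute $Z=M-J$, and set
$$E_0=z^3\bigl(-0.4+(3.56-2\gamma)z+0.32z^2+0.64z^3\bigr),$$
$$X_1=\frac1{1-H/M}=Mx,\qquad X_2=\frac1{1-H/N}=\frac{Nx}{1-Kx}.$$
We obtain
$$J=\Bigl(\frac{E_0}L+\frac{E_1}{LM}\Bigr)+\frac{J^2}L+\frac{E_1}{LM}(X_1-1)+\frac{E_2}{LMN}X_1X_2+\frac{E_3x^3+\Sigma}{L(1-Kx)}. \tag{4}$$

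**Lemma 4.** The series $E_1/(LM)$, $E_0/L+E_1/(LM)$, $E_2/(LMN)$ and $E_3$ are $\succeq0$.

**Proof.** Let $P_1=1-2.8z+4.48z^3$ and $P_2=1-3.6z+7z^3$. Long division gives the following exact initial coefficients.

| Series | Coefficients of $z^0,z^1,\dots$ |
|---|---|
| $(1-2.4z)/L$ | 1, −0.4, −0.4, 0.64, 0.48, 0.576 |
| $(1-2.4z)/(LM)$ | 1, 0.6, 1.2 |
| $P_1/L$ | 1, −0.8, −1.2, 3.36, 4.96, 9.344 |
| $P_1/(LM)$ | 1, 0.2, 0 |
| $P_1/M$ | 1, −1.8, −0.8, 2.68, 0.44, 2.48 |
| $P_2/L$ | 1, −1.6, −2.8, 2.36, 1.04, −1.456, 1.28, 3.6416, 5.4656 |
| $P_2/(LN)$ | 1, −0.6, −0.8, 0.8, −0.72, −0.736, −0.688, 0.464, 3.552, 18.64384 |
| $P_2/(LNM)$ | 1, 0.4, 0.6, 2.6, 2.8, 5.144, 9.336 |

Each row is obtained by dividing a polynomial, or the preceding row, by one of $L,M,N$. Such a division is a third-order recurrence with positive coefficients. In each row the last three entries are nonnegative, and the dividend has no negative coefficient of higher degree. Hence all coefficients not displayed are nonnegative.

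*First series.* We have $E_1=z^3\bigl(\delta P_1+0.01z(1-K)\bigr)$. Since $(1-z)/M\succeq0$,
$$(1-K)/M=1+(z-0.6z^2+0.8z^3)/M\succeq1.$$
The fourth row now gives $E_1/(LM)\succeq0$.

*Second series.* We have $\delta>0.409$ and $3.56-2\gamma>0.713$. The fourth row lets us replace $\delta$ by $0.409$, and the fifth row then gives
$$\begin{aligned}\frac{E_0}L+\frac{E_1}{LM}&\succeq\frac{z^3}L\bigl(-0.4+0.723z+0.32z^2+0.409(1-1.8z-0.8z^2)\bigr)\\&=z^3(0.009+0.0048z+0.006z^2+\cdots).\end{aligned}$$
This is $\succeq0$ by the same recurrence argument.

*Third series.* Write $E_2=z^5\bigl(1.6\delta P_2+\eta z(1-5.76z^2)+\eta'z^3\bigr)$. Comparing coefficients,
$$\eta=\frac{(0.6-2.6\varepsilon)^2}{1-\varepsilon}\ge(0.6-2.6\varepsilon)^2,$$
$$\eta'=6.5536-\gamma^2-11.2\delta+5.76\eta\ \ge\ 1.1151-11.7552\varepsilon+31.0976\varepsilon^2>0.$$
The last inequality holds because the discriminant is negative. Since $1-5.76z^2=(1-2.4z)(1+2.4z)$, the second and eighth rows give $E_2/(LMN)\succeq0$.

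*Fourth series.* The function $\sqrt{\alpha_5}$ is a power series in $\varepsilon$ with nonnegative coefficients, so it is convex, while $\gamma$ is affine. It therefore suffices to check $\alpha_5\le1.6\gamma^2$ at the endpoints. At $\varepsilon=0$ it reads $1\le1.26736$. At $\varepsilon=4/21$ we have $\alpha_5<3.21$ and $1.6\gamma^2>3.24$. ∎

**End of the proof of Theorem 2.** For $n\ge2$ put
$$\beta_n=\alpha_{n+1}/\alpha_n\le(5/4)^{n-1}\le1.6\cdot2^{n-2}.$$
Each coefficient of $1/L$ is at least twice the preceding one, so $(K-\beta_nz^n)/L\succeq0$. Pairing consecutive terms of $\Sigma$ gives
$$\frac{\Sigma}{L(1-Kx)}=\sum_{\substack{n\ge6\\ n\text{ even}}}\alpha_nz^{\binom n2}x^{n-2}\Bigl(\frac1L+\frac{K-\beta_nz^n}L\cdot\frac{X_2}N\Bigr). \tag{5}$$

Suppose $H$ and $J$ have nonnegative coefficients in degrees below $d$. Then so do $X_1-1$, $X_2$, $x$ and $1/(1-Kx)$. The coefficient of $z^d$ on the right of (4) involves these series and $J$ only in degrees below $d$. By Lemma 4 and (5), $[z^d]J\ge0$. Then $[z^d]H=[z^d](J+\gamma z^4x)\ge0$.

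By induction $H,J\succeq0$. Hence
$$x\succeq1/M,\qquad 1-1/x\succeq z+z^2+0.8z^3+\gamma z^4/M,$$
which proves strict positivity. ∎

## 4. Log-convexity

From now on $\alpha_n=1$ for all $n$. The key statement concerns
$$W=B-z^4T=\sum w_nz^n.$$

**Proposition 5.** The sequence $(w_n)_{n\ge6}$ is positive and log-convex.

We show that $W$ is very close to an algebraic function, and deduce that $w_n$ is a moment of a positive measure up to a small error.

### 4.1 The algebraic approximation

Put $Z=1/x+z^4x$ and $Y=2Z-1+z^2$. Direct expansion gives
$$\frac{4f(x,z)}{x^2(1-z^2x)}=Y^2-D(z)+h, \tag{6}$$
where
$$D(z)=1-4z+2z^2+5z^4,\qquad h=\frac4{1-z^2x}\sum_{n\ge6}(-1)^nz^{\binom n2}x^{n-2}.$$
At $x=T$ we have $Y^2=D-h$ and $W=(1+z^2-Y)/2$. Define
$$S=\sqrt D\quad(S(0)=1),\qquad W_0=(1+z^2-S)/2.$$
The coefficients $s_n$ of $S$ satisfy
$$ns_n=(4n-6)s_{n-1}-2(n-3)s_{n-2}-5(n-6)s_{n-4}.$$
Modulo $z^{30}$ we have $W-W_0\equiv h/(4S)$. Using $a_0,\dots,a_7$, this gives
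$$W-W_0=z^{15}(1+6z+28z^2+113z^3+422z^4+1499z^5+5155z^6+17341z^7+\cdots).$$
We obtain $w_6=8$ and the following values, with ratios rounded.

| $n$ | $w_n$ | $w_n/w_{n-1}$ | $n$ | $w_n$ | $w_n/w_{n-1}$ |
|---|---|---|---|---|---|
| 7 | 21 | 2.625 | 15 | 86244 | 2.923 |
| 8 | 57 | 2.714 | 16 | 253660 | 2.941 |
| 9 | 157 | 2.754 | 17 | 750185 | 2.957 |
| 10 | 438 | 2.790 | 18 | 2229582 | 2.972 |
| 11 | 1237 | 2.824 | 19 | 6655791 | 2.985 |
| 12 | 3530 | 2.854 | 20 | 19948478 | 2.997 |
| 13 | 10165 | 2.880 | 21 | 60005598 | 3.008 |
| 14 | 29505 | 2.903 | 22 | 181094323 | 3.018 |

(As a check, these values give $a_{22}=1033914760$, in agreement with [7].) The ratios increase. It therefore suffices to prove
$$Q_n(c):=[z^n](z-c)^2W=w_{n-2}-2cw_{n-1}+c^2w_n>0\qquad(n\ge23,\ c\in\mathbb R). \tag{7}$$

The polynomial $D$ is convex on $\mathbb R$ and has simple real zeros $\rho_0\in(0.309,0.31)$ and $\rho_1\in(0.4,0.62)$. Its two other zeros have squared modulus $1/(5\rho_0\rho_1)>1$. So $W_0$ is holomorphic on the closed unit disc minus $[\rho_0,\rho_1]$, and $|W_0|<3$ there.

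For $|z|\le0.4$, the triangle inequality applied to $D'$ and to $(D(z)-D(\rho_0))/(z-\rho_0)$ gives
$$\operatorname{Re}D'(z)\le-1.12,\qquad |D(z)|\ge1.67\,|z-\rho_0|. \tag{8}$$
Let $\mathcal H=\{|z|\le0.4,\ \operatorname{Im}z>0\}$. On $\mathcal H$ we have $\operatorname{Im}D\le-1.12\operatorname{Im}z<0$, so $\operatorname{Re}S>0>\operatorname{Im}S$. Since $S$ is purely imaginary and nonzero on the upper side of $(\rho_0,\rho_1)$, we have $\operatorname{Im}W_0>0$ along that whole side.

### 4.2 Analytic continuation of $W$

Regard $Y$ and $z$ as independent variables, with $Z=(1-z^2+Y)/2$. By Rouché's theorem,
$$\text{if }|Z|>1/r+|z|^4r,\text{ then }z^4x^2-Zx+1\text{ has exactly one zero in }|x|<r. \tag{9}$$
For $|z|\le0.41$ and $\operatorname{Re}Y\ge-0.1$ we have $|Z|>0.365$, so (9) applies with $r=4$. This defines $x$ and $h$ as holomorphic functions of $(Y,z)$, real at real points, with
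$$|h|\le\frac{4|z|^{15}|x|^4}{(1-|z^2x|)(1-|z^6x|)}<0.005. \tag{10}$$
On the convex set $\Omega=\{\operatorname{Re}Y\ge-0.05,\ |z|\le0.4\}$, Cauchy's estimates give $|h_Y|\le0.1$ and $|h_z|\le0.5$. On $\Omega$ we also have $|Z|\ge0.395$, so $|x|<3.2$ by (9). Thus
$$|h|\le0.001,\qquad |\operatorname{Im}h|\le0.1|\operatorname{Im}Y|+0.5|\operatorname{Im}z|\qquad\text{on }\Omega. \tag{11}$$

Fix $z\in\mathcal H$ and $\theta\in[0,1]$. Every solution in $\Omega$ of $Y^2=D-\theta h$ satisfies
$$2\operatorname{Re}Y\operatorname{Im}Y\le0.1|\operatorname{Im}Y|-0.62\operatorname{Im}z.$$
Hence no solution lies on the boundary of the quadrant $\{\operatorname{Re}Y>-0.05,\ \operatorname{Im}Y<0\}$. The solutions are uniformly bounded, and for $\theta=0$ the quadrant contains exactly one, namely $S$. By the argument principle, it contains exactly one solution $Y(z)$ for $\theta=1$, and this solution is simple.

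So $Y(z)$ is holomorphic on $\mathcal H$. It extends continuously to each $t\in[-0.4,0.4]$, because its cluster set at $t$ is connected and lies in the discrete zero set of $Y^2-D(t)+h(Y,t)$.

For $t\in[-0.4,0.3]$ we have $D(t)>0.02$, so $\operatorname{Re}Y(t)>0.13$. By (11), $|2\operatorname{Re}Y\operatorname{Im}Y|\le0.1|\operatorname{Im}Y|$ there, which forces $Y(t)$ to be real. By reflection, $Y$ is holomorphic on $\{|z|<0.4\}\setminus[0.3,0.4)$.

By (6), $x(Y(z),z)$ is a holomorphic root of $f$, so it equals $T$. We have therefore continued $T$, $B$ and $W$ to this slit disc. In particular, **$B$ has radius of convergence at least $0.3$.**

On the upper side of the slit, $\operatorname{Im}W=-\frac12\operatorname{Im}Y\ge0$. Since $D(0.31)<-0.0016$ and $D(0.4)=-0.152$, convexity gives $-D(t)\ge0.001+1.67(t-0.31)$ on $[0.31,0.4]$. Using $(\operatorname{Im}Y)^2\ge-\operatorname{Re}(Y^2)$ and (11), we find
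$$\tfrac1\pi\operatorname{Im}W(t+i0)\ge0.205\sqrt{t-0.31}\qquad(0.31\le t\le0.4). \tag{12}$$

### 4.3 The error on the circle $|z|=0.4$

Let $z\in\mathcal H$ with $|z|=0.4$, and put $s=|D(z)|$. By (8), $s>0.15$. Since $|Y^2-S^2|\le0.001$, one of $|Y\pm S|$ is less than $0.003$.

If $|Y+S|<0.003$, the quadrant conditions on $Y$ and $S$ would give $|S|<0.06$, which is false. Hence $|Y-S|<0.003$, and so
$$|Y+S|\ge1.99\sqrt s,\qquad 2|Z|\ge|1+S|-0.163\ge0.84\sqrt{1+s}.$$
Now (9) applies with $r=2.8/\sqrt{1+s}<2.62$, and (10) gives $|h|\le4.6\cdot10^{-4}(1+s)^{-2}$. Therefore
$$|W-W_0|=\frac{|h|}{2|Y+S|}\le\frac{1.16\cdot10^{-4}}{\sqrt s\,(1+s)^2}.$$

Let $t_*=0.31+0.27/19$. Since $|t_*-\rho_0|<0.016$ and $|z-\rho_0|>0.09$, (8) gives $|z-t_*|^2\le s^2/2$. Also $s^{3/2}/(1+s)^2\le3\sqrt3/16<0.325$. By conjugation symmetry, on the whole circle
$$|W-W_0|<3\cdot10^{-4},\qquad |z-t_*|^2\,|W-W_0|<1.9\cdot10^{-5}. \tag{13}$$

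### 4.4 Proof of (7)

Let $\nu$ be the positive measure with density $\frac1\pi\operatorname{Im}W(t+i0)$ on $[0.3,0.4]$ and $\frac1\pi\operatorname{Im}W_0(t+i0)$ on $[0.4,\rho_1]$. Apply Cauchy's formula to $W$ in the slit disc of radius $0.4$, and to $W_0$ in the slit discs of radii $0.4$ and $1$. This gives
$$Q_n(c)=\int\frac{(t-c)^2}{t^{n+1}}\,d\nu+\frac1{2\pi i}\oint_{|z|=0.4}\frac{(z-c)^2(W-W_0)}{z^{n+1}}\,dz+\frac1{2\pi i}\oint_{|z|=1}\frac{(z-c)^2W_0}{z^{n+1}}\,dz.$$
Let $n\ge23$ and multiply this identity by $0.4^n$.

For the two contour integrals use (13), the bound $3\cdot0.4^n<3\cdot10^{-9}$, and
$$|z-c|^2\le1.1|z-t_*|^2+11(c-t_*)^2.$$
Together they contribute at most $2.1\cdot10^{-5}+0.004(c-t_*)^2$ in absolute value.

In the first integral keep only $t=0.31+0.09\tau$ with $0\le\tau\le1$. There $(0.4/t)^n\ge(0.4/t)^{23}$ and $(t/0.31)^{-24}\ge e^{-7\tau}\ge(1-\tau)^7$. By (12), its contribution is at least
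$$\frac{0.205\cdot0.027}{0.31}\Bigl(\frac{40}{31}\Bigr)^{23}\int_0^1(t-c)^2\,\tau^{1/2}(1-\tau)^7\,d\tau.$$
The prefactor exceeds $6.26$. The measure $\tau^{1/2}(1-\tau)^7d\tau$ has mass $\mathrm B(3/2,8)>0.0374$ and, once normalised, mean $3/19$ and variance $32/2527$. So $t$ has mean $t_*$ and variance greater than $10^{-4}$. The contribution therefore exceeds $0.23\bigl((c-t_*)^2+10^{-4}\bigr)$.

Combining the two estimates,
$$0.4^nQ_n(c)\ge2\cdot10^{-6}+0.22(c-t_*)^2>0.$$
This proves (7) and Proposition 5. ∎

### 4.5 Log-convexity of $(a_n)$ and $(b_n)$

We show by induction that $a_0,\dots,a_n$ and $b_1,\dots,b_n$ are log-convex. For $n=7$ this follows from the values in Section 1. Suppose it holds for some $n\ge7$. Then
$$(b_{n-1},b_n,b_{n+1})=(w_{n-1},w_n,w_{n+1})+(a_{n-5},a_{n-4},a_{n-3})$$
is a sum of positive log-convex triples, and so is log-convex.

For $(a_n)$ we use the result of de Bruijn and Erdős [4] on renewal sequences, whose short proof we include. Let $\mu=a_n/a_{n-1}$ and $p_k=\mu a_{k-1}-a_k$. Then $p_1,\dots,p_{n-1}\ge0$ and $p_n=0$. The identity $(1-\sum_{k\ge1}p_kz^k)(1-B)=1-\mu z$ gives
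$$b_n=\sum_{k=1}^{n-1}p_kb_{n-k},\qquad p_{n+1}=-b_{n+1}+\sum_{k=1}^{n-1}p_kb_{n+1-k}.$$
Since $b_{n+1-k}\le(b_{n+1}/b_n)\,b_{n-k}$, we get $p_{n+1}\le0$, that is, $a_{n-1}a_{n+1}\ge a_n^2$. This completes the induction and proves Conjecture 1.6. ∎

The ratios $b_n/b_{n-1}$ are nondecreasing, and $B$ has radius of convergence at least $0.3$. Hence
$$b_{n-1}\ge0.3\,b_n\ \ (n\ge2),\qquad b_n\ge\tfrac52b_{n-1}\ \ (n\ge6),\qquad b_n\ge\tfrac{66}{25}b_{n-1}\ \ (n\ge8). \tag{14}$$

## 5. The Euler-product exponents

### 5.1 Conjecture 1.4

Monotonicity of exponents of this kind has been proved using Lyndon words [2, 6]. The next lemma handles differences of any order. For the standard facts on free Lie algebras, see [5].

**Lemma 6.** Let $V\in z\mathbb Z[[z]]$ satisfy $(1-z)^dV\succeq0$. Write $1/(1-V)=\prod_m(1-z^m)^{-\ell_m}$. Then
$$(1-z)^d\sum_m\ell_mz^m\succeq(1-z)^dV.$$

**Proof.** Let $\mathcal A=\mathbb Q[t_1,\dots,t_d]$ with $\deg t_i=1$. By hypothesis there is a graded free $\mathcal A$-module $\mathcal M$ with Hilbert series $V$. Let $\bigoplus_{k\ge1}\mathcal L_k$ be the free Lie algebra over $\mathbb Q$ on the vector space $\mathcal M$, so that $\mathcal L_k\subset\mathcal M^{\otimes k}$ and $\mathcal L_1=\mathcal M$. By the Poincaré–Birkhoff–Witt theorem, its Hilbert series is $\sum\ell_mz^m$.

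Let $t_i$ act on $\mathcal M^{\otimes k}$ as the sum $t_i^{(1)}+\dots+t_i^{(k)}$ of its actions on the factors. The module $\mathcal M^{\otimes k}$ is free over the polynomial ring $\mathcal A^{\otimes k}$. That ring is free over the subring generated by these $d$ independent linear forms. So $\mathcal M^{\otimes k}$ is a free $\mathcal A$-module.

This action commutes with permutations of the factors, and $\mathcal L_k$ is the image of the Dynkin idempotent in $\mathbb Q[S_k]$. Thus $\mathcal L_k$ is a graded direct summand of a free $\mathcal A$-module, and it is free by the graded Nakayama lemma. Its Hilbert series multiplied by $(1-z)^d$ is therefore $\succeq0$. Summing over $k\ge2$ proves the lemma. ∎

Let $\Pi=(1-z)(1-z^2)(1-z^3)$ and $V=(B-1+\Pi)/\Pi$. Then $T=1/(\Pi(1-V))$, so
$$\sum_mc_mz^m=z+z^2+z^3+\sum_m\ell_mz^m.$$
From the initial values of $b_n$,
$$(1-z)^3(B-1+\Pi)=z^3(1-z^2)+2z^6+10z^7+13z^8+46z^9+\sum_{n\ge10}(b_n-3b_{n-1}+3b_{n-2}-b_{n-3})z^n.$$
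For $n\ge10$ put $r=b_{n-1}/b_{n-2}\ge2$. By log-convexity, the coefficient of $z^n$ is at least $(r^2-3r+3)b_{n-2}-b_{n-3}\ge0$. Dividing by $(1-z^2)(1-z^3)$ gives $(1-z)^4V\succeq z^3+3z^6$.

Lemma 6 now yields
$$(1-z)^4\sum_mc_mz^m\succeq(1-z)^4(z+z^2+z^3)+z^3+3z^6=z-3z^2+4z^3-2z^4+3z^5+z^7.$$
For $m\ge1$, the coefficient of $z^{m+4}$ on the left is $\Delta^4c_m$. Hence $\Delta^4c\ge0$.

Since $(c_1,c_2,c_3,c_4)=(1,1,2,4)$, summation gives successively $\Delta^3c\ge0$, $\Delta^2c\ge1$, $\Delta c\ge0$ and $c\ge1$. This proves Conjecture 1.4. ∎

### 5.2 Conjecture 1.5

We have $2-1/T=(1+U)/(1-z)$, where
$$U=\sum_{n\ge4}u_nz^n=z^4+2z^5+6z^6+15z^7+41z^8+\cdots,\qquad u_n=b_n-b_{n-1}.$$
Thus $(c'_1,\dots,c'_7)=(1,0,0,1,2,6,15)$. Log-convexity gives $u_{m+1}\ge(b_m/b_{m-1})u_m$. Together with (14) and $u_6=3u_5$, this shows
$$u_{m+1}\ge\tfrac52u_m\qquad(m\ge5). \tag{15}$$

Put $G=\sum_{n\ge4}b_nz^n$ and substitute $1/T=1-z-z^2-z^3-G$ into the second identity of (2). Since $E\succeq0$, for $m\ge8$ we obtain
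$$[z^m]G^2\le b_m-b_{m-1}-2b_{m-2}-2b_{m-3}\le0.466\,b_m,$$
using (14). Also by (14), $U\preceq0.7\,G$ and $b_m\le\frac{66}{41}u_m$. Hence
$$[z^m]U^2\le0.37\,u_m\qquad(m\ge8). \tag{16}$$

We claim that
$$0.8\,u_m\le c'_m\le u_m\qquad(m\ge4). \tag{17}$$
This holds for $m\le7$. Let $m\ge8$ and assume it for smaller indices. Take $c'_k$ objects of weight $k$ for each $4\le k<m$. Then $u_m-c'_m$ is the number of multisets of these objects with total weight $m$, so it is nonnegative.

The least weight $k$ in such a multiset satisfies $k\le m/2$. If $k<m/2$, removing an object of weight $k$ shows that there are at most $u_ku_{m-k}$ such multisets. If $k=m/2$, there are at most $u_k(u_k+1)/2$. With the convention $u_{m/2}=0$ for odd $m$, it follows that
$$u_m-c'_m\le\tfrac12[z^m]U^2+\tfrac12u_{m/2}.$$
By (15) and $u_8=41u_4$, we have $u_{m/2}\le u_m/41$. So (16) gives $u_m-c'_m<0.2\,u_m$, which proves (17).

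By (17), $(c'_m)$ is nonnegative. For $m\ge5$, (15) and (17) give
$$c'_{m+1}\ge0.8\,u_{m+1}\ge2u_m\ge2c'_m,$$
so $c'_{m+1}-2c'_m+c'_{m-1}\ge0$. For $m=2,3,4$ these second differences are $1,1,0$. This proves Conjecture 1.5 and completes the proof of Theorem 3. ∎
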